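\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\rr{\mathbb{R}}
\def\ml{\mathcal{L}}
\def\dd{\,{\rm d}}
\newcommand{\mg}[2]{\langle #1,#2\rangle}

\title[Heat equations with convection and measure data]{Heat equations with convection and signed measure data: uniqueness, an existence criterion and large-time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

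\begin{abstract}
We consider the equation $\partial_tu+\ml u+\partial_{x_N}(|u|^{q-1}u)=0$ in $\rr^N$, where $-\ml$ is the Laplacian in all the variables or in the first $N-1$ of them, for every $q>0$, $q\ne1$, with an arbitrary finite signed measure as initial datum. We prove that entropy solutions are always unique, with no assumption on their sign or their tails. We also characterize the measures for which a solution exists, by means of a Wolff potential of their projection along the direction of convection. All measures are admissible exactly when $q<(N+1)/(N-1)$. As an application, we obtain the large-time behaviour of solutions with sign changes in the whole fast convection range $0<q<1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Measure data and source-type solutions}
Our main purpose is to settle existence and uniqueness for the problem
\begin{equation}\label{eq:main}
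\partial_tu+\ml u+\partial_z(|u|^{q-1}u)=0\quad\text{in }Q:=(0,\infty)\times\rr^N,\qquad u(0)=\mu,
\end{equation}
where $\mu$ is a finite signed measure. We write $x=(y,z)\in\rr^{d}\times\rr$, $d:=N-1$, and assume throughout that
\[
N\ge1,\qquad 0<q\ne1,\qquad \ml=-\Delta_y-\eps\partial_z^2,\quad 0\le\eps\le1 .
\]
The cases of interest are the full Laplacian, $\eps=1$, and the \emph{reduced equation}, $\eps=0$. Convection is called \emph{fast} if $q<1$, and solutions with $\mu=M\delta_0$ are said to be of \emph{source type}. We work with entropy solutions that take the datum \emph{narrowly}, that is, against bounded continuous functions; see Definition~\ref{def:entropy}. The total variation norm is denoted by $\|\mu\|$, and the $L^p$ norm by $\|\cdot\|_p$.

Uniqueness needs no further hypothesis.

\begin{theorem}\label{thm:uniqueness}
Let $u,\bar u$ be entropy solutions of~\eqref{eq:main} whose data are finite signed measures $\mu,\bar\mu$. Then
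\begin{equation}\label{eq:contraction}
\|(u(t)-\bar u(t))^+\|_1\le\|(\mu-\bar\mu)^+\|\quad\text{for all }t>0 .
\end{equation}
In particular, \eqref{eq:main} has at most one entropy solution. Moreover, $u^\pm(t)\to\mu^\pm$ narrowly as $t\to0^+$.
\end{theorem}

The closest precedent is the work of Endal, Ignat and Quir\'os \cite[Theorems 1.1 and 1.3]{EIQ}. For $\mu=M\delta_0$ and $1-1/N<q<1$, they prove uniqueness among nonnegative solutions, and among solutions that are bounded in $L^1$ and obey the tail control
\begin{equation}\label{eq:tail}
\lim_{t\to0^+}\int_{|x|>r}|u(t)|=0\quad\text{for all }r>0 .
\end{equation}
Theorem~\ref{thm:uniqueness} removes the restrictions on $q$ and $\mu$, and turns~\eqref{eq:tail} into a conclusion. The lower bound on $q$ is attributed in~\cite{EIQ} to the conservation of mass. However, since convection acts in only one direction, mass is conserved for every $q>0$; see Proposition~\ref{prop:semigroup}.

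For $q>1$, nonnegative source-type solutions were studied by Escobedo, V\'azquez and Zuazua \cite{EVZ1,EVZ2}, and sign changes by Carpio~\cite{Ca} when $q\le2$ and $q<q_c$. Here
\[
q_c:=\frac{N+1}{N-1}\quad(q_c:=\infty\text{ if }N=1).
\]
More general measures were considered in dimension one by Liu and Pierre~\cite{LP}, for $\eps=0$ and locally Lipschitz fluxes, and by Bank, Ben-Artzi and Schonbek~\cite{BBS}, for $\eps>0$, $C^1$ fluxes and nonnegative data.

Our second result identifies the admissible data. Let $B'_r(y)$ be the open ball of $\rr^d$ with centre $y$ and radius $r$. If $N=1$, we regard $\rr^0$ as a point of unit measure.

\begin{theorem}\label{thm:existence}
Let $\mu$ be a finite signed measure, and define a measure on $\rr^d$ by $m(E):=|\mu|(E\times\rr)$. Problem~\eqref{eq:main} has an entropy solution if and only if
\begin{equation}\label{eq:wolff}
\mathcal W_m(y):=\int_0^1\Big(\frac{m(B'_r(y))}{r^{d}}\Big)^{q-1}r\dd r<\infty\quad\text{for $m$-a.e. }y\in\rr^d .
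\end{equation}
If $q<q_c$, and in particular if $0<q<1$, this condition holds for every $\mu$.
\end{theorem}

For $\mu=M\delta_0$ with $M\ne0$, the condition reads $\int_0^1r^{1-d(q-1)}\dd r<\infty$. Together with~\eqref{eq:contraction}, this gives the following.

\begin{corollary}\label{cor:source}
Let $\mu=M\delta_0$, $M\ne0$. If $q<q_c$, problem~\eqref{eq:main} has exactly one entropy solution. It has the sign of $M$ and satisfies~\eqref{eq:tail}. If $q\ge q_c$, there is no entropy solution, even if sign changes are allowed.
\end{corollary}

Source-type solutions were constructed in~\cite{EIQ} for $1-1/N<q<1$, and in \cite{EVZ1,EVZ2} for $q>1$, with the restrictions $q<q_c$, $q\le2$ if $N>1$. For nonnegative solutions, $\eps=1$ and $q>1$, the threshold $q_c$ is due to Baek and Kwak~\cite{BK}. Corollary~\ref{cor:source} answers, for both operators and without sign restrictions, the first two questions in \cite[Section 1.3]{EIQ}: existence for $N=2$, $2<q<3$, and nonexistence for $q\ge q_c$.

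\begin{remark}
(a) The criterion depends neither on $\eps$ nor on how $|\mu|$ is distributed in $z$. If $q>1$ and $m(B'_r(y))$ is comparable to $r^s$ for $r<1$ and $y$ in the support of $m\neq0$, there is a solution exactly when $s>N-1-\frac2{q-1}$.

\noindent(b) For $q>1$, $\mathcal W_m$ is the Wolff potential associated with the Bessel capacity $C_{2/q,\,q/(q-1)}$ of $\rr^{N-1}$; see~\cite[Chapter 4]{AH}. Baras and Pierre~\cite{BP} showed that this capacity governs the initial data for the absorption equation $\partial_tw-\Delta_yw+|w|^{q-1}w=0$. Our proof does not use capacity theory.
\end{remark}

\subsection{Application to large-time behaviour}
Below $q_c$, narrow convergence of the data implies strong convergence of the solutions, whatever cancellations take place in the limit.

\begin{theorem}\label{thm:stability}
Let $q<q_c$, let $\eps_n\to\eps$ in $[0,1]$, and let $\mu_n\to\mu$ narrowly. The corresponding entropy solutions satisfy $u_n(t)\to u(t)$ in $L^p(\rr^N)$ for all $t>0$ and $p\in[1,\infty)$.
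\end{theorem}

For $q<q_c$, let $U_M$ be the solution of the reduced equation with datum $M\delta_0$, and set
\[
\alpha:=\frac{N+1}{2q},\qquad\beta:=\alpha-\frac{N-1}2>0 .
\]

\begin{theorem}\label{thm:large}
Assume that $q<1+1/N$, or that $\eps=0$ and $q<q_c$. Let $u$ be the entropy solution of~\eqref{eq:main} with any finite signed measure $\mu$ as datum, and let $M=\mu(\rr^N)$. Then, for all $p\in[1,\infty)$,
\begin{equation}\label{eq:large}
t^{\alpha(1-\frac1p)}\|u(t)-U_M(t)\|_p\to0\quad\text{as }t\to\infty .
\end{equation}
If $\eps>0$ and $M\ne0$, then~\eqref{eq:large} fails for $p=\infty$.
\end{theorem}

For fast convection, \eqref{eq:large} was obtained for nonnegative solutions by Lauren\c{c}ot~\cite{La} when $N=1$, and in \cite[Theorem 1.6]{EIQ} when $q>1-1/N$ and the datum is bounded and integrable. The case of sign changes is the third question in \cite[Section 1.3]{EIQ}. For $1<q<1+1/N$ and integrable data the convergence goes back to \cite{EVZ1,EVZ2,Ca}.

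\subsection{Questions not covered}
When $M=0$ we have $U_M=0$, and Theorem~\ref{thm:large} only says that $\|u(t)\|_p=o(t^{-\alpha(1-1/p)})$. We do not determine the rate for localized data of zero mass. For $q<q_c$, narrow convergence to the datum can be replaced by convergence in distributions together with a bound in $L^1$; see Remark~\ref{rk:distributions}. We do not decide whether the same is true for $q\ge q_c$.

\subsection{Organization of the paper}
Section~\ref{sec:entropy} contains the theory for bounded integrable data, including smoothing and compactness for all $q$ and both signs. Section~\ref{sec:nonneg} proves~\eqref{eq:contraction} for nonnegative solutions. It builds on the comparison of shifted primitives used for Dirac masses in \cite{EVZ2,EIQ2,EIQ}. Section~\ref{sec:signs} completes the proof of Theorem~\ref{thm:uniqueness}, starting from the idea of \cite{LP,Ca} of dominating $u^\pm$ by nonnegative solutions. Theorems~\ref{thm:existence} and~\ref{thm:stability} are proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}.

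\section{Entropy formulation}\label{sec:entropy}

We put $f(s)=|s|^{q-1}s$, $\theta=\min\{q,1\}$ and $\nabla_\eps=(\nabla_y,\sqrt\eps\,\partial_z)$. The space $X:=L^1(\rr^N)\cap L^\infty(\rr^N)$ always carries the $L^1$ distance. We write $B_R=\{x\in\rr^N:|x|<R\}$, and $\Gamma_t$ for the heat kernel of $\rr^d$ (equal to $1$ if $d=0$). Let $\mathcal Z$ be the set of smooth functions on $\rr$ whose derivative has compact support. For $a\in L^1(\rr^N)$ and $\zeta\in\mathcal Z$ we define
\[
\mg a\zeta(y):=\int_\rr a(y,z)\zeta(z)\dd z,\qquad Pa(y,z):=\int_{-\infty}^za(y,z')\dd z' .
\]
We will use Prokhorov's theorem for signed measures \cite[Theorem 8.6.2]{Bo}: a family of finite signed measures on $\rr^N$ is relatively sequentially compact for narrow convergence if and only if their total variations are uniformly bounded and tight. Recall also that narrow convergence of nonnegative measures is metrizable.

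\subsection{Entropy solutions}

\begin{definition}\label{def:entropy}
A function $u\in L^\infty_{\rm loc}((0,\infty);L^\infty(\rr^N))$ with $\nabla_\eps u\in L^2_{\rm loc}(Q)$ is an \emph{entropy solution} of the equation in~\eqref{eq:main} if, for all convex $\eta\in C^2(\rr)$ and $\psi(s)=\int_0^s\eta'f'$,
\begin{equation}\label{eq:entropy}
\partial_t\eta(u)+\ml\eta(u)+\partial_z\psi(u)\le-\eta''(u)|\nabla_\eps u|^2\quad\text{in }\mathcal D'(Q).
\end{equation}
It has \emph{datum} $\mu$ if $u(t)\in L^1(\rr^N)$ for a.e.\ small $t$ and
\[
\esslim_{t\to0^+}\int_{\rr^N}u(t)\varphi=\int_{\rr^N}\varphi\dd\mu\quad\text{for all }\varphi\in C_{\rm b}(\rr^N).
\]
\end{definition}

\begin{remark}
This is the usual notion for degenerate parabolic equations~\cite{CP}. Taking $\eta(s)=\pm s$ shows that $u$ solves the equation in distributions. Conversely, a locally bounded distributional solution with $\nabla u\in L^2_{\rm loc}(Q)$ satisfies~\eqref{eq:entropy} with equality, by the chain rule. Hence the solutions of \cite[Definition 2.1]{EIQ} are included. Moreover, the uniqueness proof uses the entropy condition only through~\eqref{eq:orbit} below. It therefore applies to any formulation that selects the vanishing viscosity limit for data in $X$, such as that of~\cite{EVZ3}.
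\end{remark}

As in~\cite{BeK}, we compensate for the lack of Lipschitz continuity of $f$ with an anisotropic weight,
\[
\rho(y,z):=\exp\Big(2-\sqrt{1+|y|^2/L^2}-\sqrt{1+z^2/R^2}\Big),\qquad L,R\ge1 .
\]

\begin{lemma}\label{lem:weighted}
Let $u,\bar u$ be entropy solutions on some time interval, both bounded by $K$, and let $Y(t)=\int(u(t)-\bar u(t))^+\rho$. Then, for a.e.\ $s<t$ in that interval,
\begin{equation}\label{eq:weighted}
1+Y(t)\le e^{c(t-s)}(1+Y(s)),\qquad c=C(N,q,K)\big(L^{-2}+R^{-2}+L^{d(1-\theta)}R^{-\theta}\big).
\end{equation}
The same is true for $\eps\in[0,2]$.
\end{lemma}

Note that $c\to0$ and $\rho\uparrow1$ if we let first $R\to\infty$ and then $L\to\infty$.

\begin{proof}
We double the variables. Let $\eta_\delta$ be smooth convex approximations of $s^+$, obtained by mollification. Use the entropy $\eta_\delta(\cdot-\bar u(\bar t,\bar x))$ for $u(t,x)$ and the entropy $\eta_\delta(u(t,x)-\cdot)$ for $\bar u(\bar t,\bar x)$, and add. Since $\nabla_\eps\cdot\bar\nabla_\eps\,\eta_\delta(u-\bar u)=-\eta_\delta''(u-\bar u)\nabla_\eps u\cdot\bar\nabla_\eps\bar u$, we get
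\[
\big(\partial_t+\partial_{\bar t}-(\nabla_\eps+\bar\nabla_\eps)^2\big)\eta_\delta(u-\bar u)+\partial_z\Psi_\delta+\partial_{\bar z}\bar\Psi_\delta\le-\eta_\delta''(u-\bar u)|\nabla_\eps u-\bar\nabla_\eps\bar u|^2\le0,
\]
where $\Psi_\delta=\int_{\bar u}^u\eta_\delta'(s-\bar u)f'(s)\dd s$ and $\bar\Psi_\delta=\int_{\bar u}^u\eta_\delta'(u-s)f'(s)\dd s$. Both tend boundedly to $(f(u)-f(\bar u))^+$ as $\delta\to0$. We test with $\phi(t,x)$ times a mollifier in $(t-\bar t,x-\bar x)$. No derivative falls on the mollifier, so in the limit $w=(u-\bar u)^+$ satisfies
\[
\partial_tw+\ml w+\partial_z(f(u)-f(\bar u))^+\le0 .
\]
Now $(f(u)-f(\bar u))^+\le Cw^\theta$, $|\ml\rho|\le C(L^{-2}+R^{-2})\rho$, $|\partial_z\rho|\le\rho/R$ and $\int\rho=CL^dR$. By H\"older's inequality,
\[
Y'\le C(L^{-2}+R^{-2})Y+CL^{d(1-\theta)}R^{-\theta}Y^\theta\le c(1+Y).\qedhere
\]
\end{proof}

For $\kappa\in(0,1]$ we choose smooth fluxes with $f_\kappa\to f$ locally uniformly as $\kappa\to0$ and $f_\kappa(s)=(s+\kappa)^q-\kappa^q$ for $s\ge0$. Given $a\in X$, let $u_\kappa$ be the classical solution of the uniformly parabolic problem
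\begin{equation}\label{eq:approx}
\partial_tu_\kappa+\ml_\kappa u_\kappa+\partial_zf_\kappa(u_\kappa)=0,\qquad u_\kappa(0)=a,\qquad\ml_\kappa:=\ml-\kappa\partial_z^2 .
\end{equation}
This problem conserves mass and satisfies the maximum principle, the $L^1$-contraction property and the usual energy identity. If $a\in C^\infty_{\rm c}$, then $u_\kappa$ is smooth up to $t=0$ and decays rapidly in $x$ with all its derivatives, locally uniformly in $t$.

\begin{proposition}\label{prop:semigroup}
For each $a\in X$ there is a unique bounded entropy solution $u\in C([0,\infty);X)$ with $u(0)=a$. We write $u(t)=S_ta=S_t^\eps a$. The maps $S_t$ form a semigroup, are odd, and commute with translations. Moreover:
\begin{enumerate}[{\rm (a)}]
\item $\|(S_ta-S_tb)^+\|_1\le\|(a-b)^+\|_1$ and $\|S_ta\|_\infty\le\|a\|_\infty$. In particular, $(S_ta)^\pm\le S_ta^\pm$ and $|S_ta|\le S_t|a|$.
\item $\int_0^\infty\|\nabla_\eps u(t)\|_2^2\dd t\le\frac12\|a\|_2^2$.
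\item For all $\zeta\in\mathcal Z$,
\begin{equation}\label{eq:duhamel}
\mg{u(t)}\zeta=\Gamma_t*\mg a\zeta+\int_0^t\Gamma_{t-s}*\big(\eps\mg{u(s)}{\zeta''}+\mg{f(u(s))}{\zeta'}\big)\dd s .
\end{equation}
In particular, $\mg{u(t)}1=\Gamma_t*\mg a1$ and $\int u(t)=\int a$.
\item The map $(\eps,t,a)\mapsto S^\eps_ta$ is continuous from $[0,1]\times[0,\infty)\times X$ to $X$. If $a\ge0$, then $u_\kappa(t)\to S_ta$ in $L^1(\rr^N)$ as $\kappa\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By contraction, the functions $u_\kappa(t)$ inherit the $L^1$ modulus of continuity of $a$. Testing the equation with mollified functions, as in~\cite{Kr}, then gives a modulus of continuity in time with values in $L^1_{\rm loc}$. This uses only a bound for $f_\kappa(u_\kappa)$. Thus the $u_\kappa$, for all $\eps$ and $\kappa$, form a relatively compact subset of $C([0,T];L^1_{\rm loc})$. By weak lower semicontinuity, any limit as $(\eps,\kappa)\to(\eps_0,0)$ satisfies~\eqref{eq:entropy} and (b) with $\eps_0$ in place of $\eps$.

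Lemma~\ref{lem:weighted} gives the contraction in (a), and hence uniqueness, among bounded entropy solutions in $C([0,\infty);L^1_{\rm loc})$. The semigroup property and the symmetries follow, and so does the continuity of $(\eps,t)\mapsto S_t^\eps a$ in $L^1_{\rm loc}$. Since $\|u(t)\|_1\le\|a\|_1$, the solution is continuous in $L^1$ at $t=0$, and then at all times by contraction.

For (c), test the equation with $\phi(t,y)\zeta(z)\chi(z/R)$, where $\phi$ has compact support and $\chi$ is a cut-off function. By H\"older's inequality, the term containing $R^{-1}\chi'f(u)$ is $O(R^{-\theta})$, and the other terms with derivatives of $\chi$ are $O(R^{-1})$. Hence $\mg u\zeta\in C([0,\infty);L^1(\rr^d))$ solves the heat equation with the bounded source that appears in~\eqref{eq:duhamel}, and the formula follows.

For $a\ge0$, conservation of mass improves the above convergences from $L^1_{\rm loc}$ to $L^1$. For general $a$ we use $|S^\eps_ta|\le S^\eps_t|a|$ to control the tails. Together with (a), this proves (d).
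\end{proof}

A function $u:(0,\infty)\to X$ will be called an \emph{orbit} if
\begin{equation}\label{eq:orbit}
u(t)=S_{t-s}u(s)\quad\text{for all }0<s<t .
\end{equation}
Let $u$ be an entropy solution with datum $\mu$. Almost every small $s$ satisfies $u(s)\in X$ and is a Lebesgue point of $t\mapsto u(t)\in L^1(\rho\dd x)$ for all integers $L,R$. For such $s$, Lemma~\ref{lem:weighted} gives $u(t)=S_{t-s}u(s)$ for a.e.\ $t>s$. Therefore, after a modification on a null set of times, \emph{the entropy solutions of~\eqref{eq:main} are exactly the orbits that converge narrowly to $\mu$ as $t\to0^+$}. We always use this representative.

Let us record some consequences of~\eqref{eq:duhamel} for $0\le a\in X$ and $u(t)=S_ta$. If $\zeta\in\mathcal Z$ is monotone, the last term has a sign, and integration in $y$ gives
\begin{equation}\label{eq:balance}
\int(u(t)-a)\zeta=\int_0^t\!\!\int(\eps u\zeta''+u^q\zeta').
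\end{equation}
It follows that
\begin{gather}
\int_0^t\!\!\int_{|z|<R}u^q\le C_R(1+t)\|a\|_1,\label{eq:strip}\\
\|\mg{u(t)}\zeta-\Gamma_t*\mg a\zeta\|_1\le\Big|\int(u(t)-a)\zeta\Big|+2t\|\zeta''\|_\infty\|a\|_1\quad\text{for monotone }\zeta\in\mathcal Z.\label{eq:linearization}
\end{gather}
Estimate~\eqref{eq:linearization} is the key to treating general measures, since it controls a norm in $y$ by a single weak quantity.

\subsection{Estimates for the primitives}
If $0\le a\in C_{\rm c}^\infty$, the primitive $V=Pu_\kappa$ is a bounded classical solution of
\begin{equation}\label{eq:HJ}
\partial_tV+\ml_\kappa V+f_\kappa(\partial_zV)=0,\qquad 0\le V\le H:=\Gamma_t*\mg a1 .
\end{equation}
Bounded sub- and supersolutions with bounded $z$-derivatives can be compared, because their difference satisfies a linear parabolic inequality with bounded drift. We define
\[
D(a,b):=\int_{\rr^d}\sup_{z\in\rr}\,(Pa-Pb)^+(y,z)\dd y .
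\]

\begin{lemma}\label{lem:primitives}
If $0\le a,b\in X$, then $D(S_ta,S_tb)\le D(a,b)$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $D$ is continuous on $L^1\times L^1$, it suffices to consider $a,b\in C_{\rm c}^\infty$ and the corresponding solutions $V,\bar V$ of~\eqref{eq:HJ}. Let $g(y)=\sup_z(Pa-Pb)^+$. The function $\bar V+\Gamma_t*g$ solves the same equation and lies above $V$ at $t=0$. Hence $V-\bar V\le\Gamma_t*g$, and we integrate in $y$.
\end{proof}

The next estimate is known for $1-1/N<q\le2$; see \cite{EVZ2,EIQ2,EIQ}. To cover all exponents we prove a gradient bound for~\eqref{eq:HJ}, in the spirit of~\cite{BL}.

\begin{lemma}\label{lem:smoothing}
For all $a\in X$ and $t>0$, $\ \|S_ta\|_\infty\le C(N,q)\|a\|_1^{1/q}\,t^{-\alpha}$.
\end{lemma}

\begin{proof}
We may assume that $a\ge0$, $a\ne0$. Put $M=\|a\|_1$ and $K=\|a\|_\infty$, and suppose first that $a\in C_{\rm c}^\infty$. The operator $\mathcal A=\partial_t+\ml_\kappa+f_\kappa'(u_\kappa)\partial_z$ satisfies
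\[
\mathcal Au_\kappa=\mathcal AH=0,\qquad\mathcal AV=u_\kappa f_\kappa'(u_\kappa)-f_\kappa(u_\kappa)=(q-1)u_\kappa^q+o(1),
\]
where $o(1)\to0$ uniformly as $\kappa\to0$. If $q>1$, then $\mathcal Af_\kappa(u_\kappa)\le0$ by convexity. If $q<1$, then $K^{q-1}u_\kappa\le u_\kappa^q$. Therefore
\begin{align*}
\mathcal A\big((q-1)tf_\kappa(u_\kappa)-V\big)&\le o(1)&&\text{if }q>1,\\
\mathcal A\big((1-q)K^{q-1}tu_\kappa-(H-V)\big)&\le o(1)&&\text{if }q<1 .
\end{align*}
Both functions are nonpositive at $t=0$. We apply the maximum principle, use $0\le V\le H\le Mt^{-d/2}$, and let $\kappa\to0$. Since $\alpha q=1+d/2$, we obtain
\[
(q-1)\|S_ta\|_\infty^q\le Mt^{-\alpha q}\quad\text{if }q>1,\qquad(1-q)\|S_ta\|_\infty\le\|a\|_\infty^{1-q}Mt^{-\alpha q}\quad\text{if }q<1 .
\]
These bounds extend to $0\le a\in X$ by approximation. The first one is the desired estimate. Applying the second one between the times $t/2$ and $t$, we find that $\Lambda=\sup_{0<t<T}t^\alpha\|S_ta\|_\infty<\infty$ satisfies $\Lambda\le CM\Lambda^{1-q}$. Hence $\Lambda^q\le CM$ for every $T$.
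\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $\mathcal B\subset X$ be tight and bounded in both $L^1$ and $L^\infty$. For each $t>0$, the set $\{S_t^\eps b:b\in\mathcal B,\ 0\le\eps\le1\}$ is relatively compact in $X$.
\end{lemma}

\begin{proof}
Let $K$ be a bound for $\mathcal B$ in $L^\infty$. It is also a bound for the solutions, so it suffices to prove compactness in $L^1$.

\smallskip\noindent(i) \emph{Tightness.} We have $\|(|S_s^\eps b|-S_s^\eps(K\mathbf 1_{B_R}))^+\|_1\le\int_{|x|>R}|b|$. By Proposition~\ref{prop:semigroup}(d), the functions $S_s^\eps(K\mathbf 1_{B_R})$ with $s\le t$, $\eps\le1$ form a compact set. Hence $\{S_s^\eps b:b\in\mathcal B,\ s\le t,\ \eps\le1\}$ is tight.

\smallskip\noindent(ii) \emph{Nonnegative data.} Let $u(s)=S_s^\eps b$ with $0\le b\le K$. We claim that, for each $R_0$,
\begin{equation}\label{eq:zmodulus}
\int_{B_{R_0}}|u(s,y,z+h)-u(s,y,z)|\dd x\to0\quad\text{as }h\to0,
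\end{equation}
uniformly in $b$, $\eps$ and $s\in[t/2,t]$. It is enough to prove this for $b\in C_{\rm c}^\infty$ and for $v=u_\kappa+\kappa$, uniformly in $\kappa$. Note that $\partial_tv+\ml_\kappa v+\partial_zf(v)=0$. For $k\in(0,1]$, let $v_k\ge v$ be the solution of the same equation with datum $b+\kappa+k$. Its values lie in $[k,K+2]$, where $|f''|\ge c_k>0$. The function $p=\sgn(q-1)\partial_zv_k$ solves
\[
\partial_tp+\ml_\kappa p+f'(v_k)\partial_zp+|f''(v_k)|p^2=0,
\]
which yields the Ole\u{\i}nik-type bound $p(s)\le1/(c_ks)$. Since $v_k$ is bounded, its variation in $z$ is locally bounded, and the integral in~\eqref{eq:zmodulus} for $v_k$ is at most $C(k,K,t,R_0)|h|$ when $|h|\le1$. On the other hand, \eqref{eq:weighted} gives
\[
\int(v_k-v)(s)\,\rho\le e^{ct}\Big(1+k\int\rho\Big)-1 .
\]
We choose $L,R$ so that $c$ is small and $\rho\ge1/2$ on $B_{R_0+1}$, and then we take $k$ small. This proves~\eqref{eq:zmodulus}.

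By the energy estimate, for each $b$ and $\eps$ there is $s\in[t/2,t]$ with $\|\nabla_yu(s)\|_2^2\le\|b\|_2^2/t$. Together with~\eqref{eq:zmodulus} and (i), this gives a modulus of continuity for $u(s)$ in $L^1(\rr^N)$ that is uniform over $\eps$ and nonnegative $b\in\mathcal B$. By contraction, $u(t)$ has the same modulus. The Kolmogorov--Riesz theorem proves the lemma for nonnegative data.

\smallskip\noindent(iii) \emph{Sign changes.} Since $(S_\tau a)^\pm\le S_\tau a^\pm$ and mass is conserved,
\[
\|S_\tau a-(S_\tau a^+-S_\tau a^-)\|_1\le\sum_\pm\int\big(S_\tau a^\pm-(S_\tau a)^\pm\big)=\|a\|_1-\|S_\tau a\|_1 .
\]
Fix an integer $n$, and let $\tau=t/n$ and $u(s)=S_s^\eps b$, $b\in\mathcal B$. For some $0\le j<n$, the norm $\|u(s)\|_1$ drops by at most $\|b\|_1/n$ on $[j\tau,(j+1)\tau]$. Hence $u((j+1)\tau)$ is within $\|b\|_1/n$ of $S^\eps_\tau u^+(j\tau)-S^\eps_\tau u^-(j\tau)$. By (i) and (ii), the latter function belongs to a compact set $\mathcal K_n\subset X$ that does not depend on $b$, $\eps$ or $j$. So $u(t)$ is within $\|b\|_1/n$ of the compact set $\{S_s^\eps a:a\in\mathcal K_n,\ s\le t,\ \eps\le1\}$. Since $n$ is arbitrary, the set in the statement is totally bounded.
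\end{proof}

\section{Uniqueness of nonnegative solutions}\label{sec:nonneg}

Let $0\le a_n\in X$ be bounded in $L^1$, and let $\eps_n\in[0,1]$. We say that $(a_n)$ has \emph{no initial layer} if
\begin{equation}\label{eq:nolayer}
\lim_{\tau\to0^+}\limsup_{n\to\infty}\int_0^\tau\!\!\int_{B_R}(S_s^{\eps_n}a_n)^q\dd x\dd s=0\quad\text{for all }R>0 .
\end{equation}
If, in addition, $a_n\to\sigma$ narrowly, then
\begin{equation}\label{eq:trace}
\lim_{\tau\to0^+}\limsup_{n\to\infty}\Big|\int\varphi\,S_\tau^{\eps_n}a_n-\int\varphi\dd\sigma\Big|=0\quad\text{for all }\varphi\in C_{\rm b}(\rr^N).
\end{equation}
Indeed, this holds for $\varphi\in C_{\rm c}^\infty$ by the equation, and for $\varphi=1$ by conservation of mass. It therefore holds for $\varphi=1-\chi$, where $\chi$ is any cut-off function. As the solutions are nonnegative, this controls their tails, and the general case follows. In the rest of this section $\eps_n=\eps$.

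\begin{lemma}\label{lem:weak}
Let $0\le a_n,b_n\in X$ converge narrowly to the same measure $\sigma$, and assume that neither sequence has an initial layer. Then $S_ta_n-S_tb_n\to0$ in $\mathcal D'(\rr^N)$ for every $t>0$.
\end{lemma}

\begin{proof}
Fix $r>0$. For $j\in\mathbb Z$, let $\zeta_j\in\mathcal Z$ be nonincreasing, equal to $1$ for $z\le jr$ and to $0$ for $z\ge(j+1)r$. Given $0\le A,B\in X$, put $B^r(y,z)=B(y,z+2r)$. For every integer $J\geq1$,
\[
PA(y,z)-PB(y,z+2r)\le
\begin{cases}
\mg A{\zeta_{-J}}(y),&z\le-Jr,\\
\mg{A-B}{\zeta_j}(y),&(j-1)r\le z\le jr,\\
\mg A{1-\zeta_J}(y)+\mg{A-B}{\zeta_J}(y),&z\ge Jr .
\end{cases}
\]
Take $A=S_\tau a_n$ and $B=S_\tau b_n$ with $\tau<t$. By Lemma~\ref{lem:primitives} and translation invariance,
\begin{equation}\label{eq:shifted}
D\big(S_ta_n,(S_tb_n)^r\big)\le\sum_{|j|\le J}\|\mg{S_\tau a_n-S_\tau b_n}{\zeta_j}\|_1+\int(\zeta_{-J}+1-\zeta_J)\,S_\tau a_n .
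\end{equation}
By~\eqref{eq:linearization}, the $j$-th term of the sum is at most
\[
\|\Gamma_\tau*\mg{a_n-b_n}{\zeta_j}\|_1+\Big|\int(S_\tau a_n-a_n)\zeta_j\Big|+\Big|\int(S_\tau b_n-b_n)\zeta_j\Big|+C_j\tau .
\]
The nonnegative functions $\Gamma_\tau*\mg{a_n}{\zeta_j}$ and $\Gamma_\tau*\mg{b_n}{\zeta_j}$ converge pointwise to the same limit, and their integrals converge to the integral of that limit. By Scheff\'e's lemma, the first term vanishes as $n\to\infty$. We now let $n\to\infty$ and then $\tau\to0$ in~\eqref{eq:shifted}. Using~\eqref{eq:trace}, we get
\[
\limsup_{n\to\infty}D\big(S_ta_n,(S_tb_n)^r\big)\le\int(\zeta_{-J}+1-\zeta_J)\dd\sigma .
\]
The right-hand side tends to $0$ as $J\to\infty$. Finally,
\[
\int_{|z|<R}(PS_ta_n-PS_tb_n)^+\dd x\le2R\,D\big(S_ta_n,(S_tb_n)^r\big)+2r\|b_n\|_1 .
\]
Since $r$ is arbitrary and the two sequences can be exchanged, $P(S_ta_n-S_tb_n)\to0$ in $L^1_{\rm loc}$. It remains to differentiate in $z$.
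\end{proof}

\begin{proposition}\label{prop:nonneg}
Let $h,\bar h$ be nonnegative orbits such that $h(t_n)\to\nu$ and $\bar h(t_n)\to\bar\nu$ narrowly along some sequence $t_n\to0^+$. Then $\|(h(t)-\bar h(t))^+\|_1\le\|(\nu-\bar\nu)^+\|$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $\sigma=\nu-(\nu-\bar\nu)^+$ be the common part of the two measures. We approximate ${\rm d}\sigma/{\rm d}\nu$ in $L^1(\nu)$ by continuous functions $0\le\xi_j\le1$. If $j(n)\to\infty$ slowly enough, then $a_n:=\xi_{j(n)}h(t_n)\to\sigma$ narrowly. By comparison, $0\le S_sa_n\le h(s+t_n)$, and $h^q\in L^1((0,1)\times B_R)$ by~\eqref{eq:strip}. Hence $(a_n)$ has no initial layer. In the same way we find $0\le b_n\le\bar h(t_n)$ with no initial layer and $b_n\to\sigma$ narrowly.

Fix $t>0$. Since $h(t+t_n)\to h(t)$ in $L^1$, the Dunford--Pettis theorem shows that a subsequence of $S_ta_n$ converges weakly in $L^1$ to some $\ell\le h(t)$, with $\int\ell=\|\sigma\|$. By Lemma~\ref{lem:weak}, $S_tb_n\to\ell$ in distributions along this subsequence, so $\ell\le\bar h(t)$ as well. Therefore
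\[
\int(h(t)-\bar h(t))^+\le\int(h(t)-\ell)=\|\nu\|-\|\sigma\|=\|(\nu-\bar\nu)^+\| .\qedhere
\]
\end{proof}

\section{Solutions with sign changes}\label{sec:signs}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
(i) \emph{Nonnegative orbits above $u^\pm$.} The function $\|u(t)\|_1$ is nonincreasing, and by Prokhorov's theorem it is bounded along any sequence $t_n\to0^+$. So it is bounded. For $s'<s$ we have $u^\pm(s)\le S_{s-s'}u^\pm(s')$. Hence $S_{t-s}u^\pm(s)$ increases as $s$ decreases, and
\[
h_\pm(t):=\lim_{s\to0^+}S_{t-s}u^\pm(s)
\]
exists in $L^1$. By Lemma~\ref{lem:smoothing} and contraction, $h_\pm$ are nonnegative orbits. They satisfy $h_\pm\ge u^\pm$ and $\int h_\pm(t)=\lim_{s\to0^+}\int u^\pm(s)$. Consequently,
\begin{equation}\label{eq:close}
\|h_\pm(t)-u^\pm(t)\|_1\to0\quad\text{as }t\to0^+ .
\end{equation}

\smallskip\noindent(ii) \emph{The data of $h_\pm$ are $\mu^\pm$.} By Prokhorov's theorem, every sequence of times tending to $0$ has a subsequence $(t_n)$ along which $u^\pm(t_n)\to\nu_\pm$ narrowly, for some $\nu_\pm\ge0$. Then $\nu_+-\nu_-=\mu$, so $\nu_\pm\ge\mu^\pm$. By~\eqref{eq:close}, $h_\pm(t_n)\to\nu_\pm$, and Proposition~\ref{prop:nonneg} gives
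\[
\|(h_+(t)-h_-(t))^+\|_1\le\|(\nu_+-\nu_-)^+\|=\|\mu^+\|\quad\text{for all }t>0 .
\]
Along $t=t_n$, the left-hand side equals $\|u^+(t_n)\|_1+o(1)$, again by~\eqref{eq:close}. Thus $\|\nu_+\|\le\|\mu^+\|$, which forces $\nu_\pm=\mu^\pm$. Hence $u^\pm(t)$ and $h_\pm(t)$ converge narrowly to $\mu^\pm$ as $t\to0^+$.

\smallskip\noindent(iii) \emph{Conclusion.} Define $\bar h_\pm$ from $\bar u$ in the same way. The identity
\[
(a-b)^+=(a^+-b^+)^++(b^--a^-)^+
\]
holds for numbers, and hence for functions and measures. By contraction, \eqref{eq:close} and Proposition~\ref{prop:nonneg},
\begin{align*}
\|(u(t)-\bar u(t))^+\|_1&\le\limsup_{s\to0^+}\big(\|(h_+(s)-\bar h_+(s))^+\|_1+\|(\bar h_-(s)-h_-(s))^+\|_1\big)\\
&\le\|(\mu^+-\bar\mu^+)^+\|+\|(\bar\mu^--\mu^-)^+\|=\|(\mu-\bar\mu)^+\| .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rk:distributions}
Let $q<q_c$, and let $u\in L^\infty((0,\infty);L^1)$ be an entropy solution that takes the datum $\mu$ only in distributions. It is still an orbit, and step (i) applies. Testing the equation for $h=h_\pm$ with $\rho$ gives, for $0<s<1$,
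\[
\int h(s)(1-\rho)\le\int h(1)(1-\rho)+C(L^{-2}+R^{-2})+\frac1R\int_0^1\!\!\int h^q\rho .
\]
The last term is $O(L^{d(1-\theta)}R^{-\theta})$, by H\"older's inequality if $q<1$, and by Lemma~\ref{lem:smoothing} if $1<q<q_c$, since then $\alpha(q-1)<1$. So $\{|u(s)|\}_{s<1}$ is tight and the datum is taken narrowly. Theorem~\ref{thm:uniqueness} therefore applies to such solutions.
\end{remark}

\section{Existence and nonexistence}\label{sec:existence}

\subsection{Passage to the limit and the range $q<q_c$}

\begin{proposition}\label{prop:limit}
Let $\eps_n\to\eps$, and let $a_n\in X$ converge narrowly to $\mu$. If $(|a_n|)$ has no initial layer, then~\eqref{eq:main} has an entropy solution $u$, and $S_t^{\eps_n}a_n\to u(t)$ in $L^1$ for all $t>0$.
\end{proposition}

\begin{proof}
By uniqueness, we are free to pass to subsequences. So we assume that $|a_n|\to\sigma$ narrowly. Fix $t,\delta>0$ and a cut-off function $0\le\chi\le1$ with $\int(1-\chi)\dd\sigma<\delta$. By~\eqref{eq:trace}, for all small $\tau$,
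\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\int(1-\chi)|S_\tau^{\eps_n}a_n|\le\limsup_{n\to\infty}\int(1-\chi)S_\tau^{\eps_n}|a_n|<\delta .
\end{equation}
Fix one such $\tau<t$. By Lemma~\ref{lem:smoothing}, the functions $\chi S_\tau^{\eps_n}a_n$ satisfy the hypotheses of Lemma~\ref{lem:compact}. Hence, for large $n$, $S_t^{\eps_n}a_n$ lies within $\delta$ of a fixed compact set. It follows that $(S_t^{\eps_n}a_n)$ is relatively compact in $L^1$.

Take a subsequence that converges at all the times $t=1/j$, $j\in\mathbb N$. By Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:semigroup}(d), it converges for all $t>0$ to an orbit $u$ of $S^\eps$. For $\varphi\in C_{\rm c}^\infty(B_R)$, the equation gives
\[
\Big|\int(S_\tau^{\eps_n}a_n-a_n)\varphi\Big|\le C_\varphi\Big(\tau\|a_n\|_1+\int_0^\tau\!\!\int_{B_R}(S_s^{\eps_n}|a_n|)^q\Big).
\]
Thus $u(\tau)\to\mu$ in distributions as $\tau\to0^+$. By~\eqref{eq:tight}, the convergence is narrow.
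\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence} for $q<q_c$]
Let $0\le a\in X$ and $M=\|a\|_1$. H\"older's inequality and Lemma~\ref{lem:smoothing} give
\[
\int_{B_R}(S_sa)^q\le
\begin{cases}
|B_R|^{1-q}M^q,&q<1,\\
CM^{2-1/q}s^{-\alpha(q-1)},&q>1 .
\end{cases}
\]
Since $\alpha(q-1)<1$, condition~\eqref{eq:nolayer} holds for every nonnegative sequence in $X$ that is bounded in $L^1$. Proposition~\ref{prop:limit}, applied to mollifications of $\mu$, provides a solution.

It remains to see that~\eqref{eq:wolff} always holds. If $1<q<q_c$, this follows from $d(q-1)<2$. If $q<1$, it follows from
\begin{equation}\label{eq:lowerdensity}
\liminf_{r\to0^+}r^{-d}m(B'_r(y))>0\quad\text{for $m$-a.e. }y,
\end{equation}
which is obtained by differentiating Lebesgue measure with respect to $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Passing to a subsequence, we may assume that $\mu_n^+$ and $\mu_n^-$ converge narrowly. By the last assertion of Theorem~\ref{thm:uniqueness}, there are times $s_n\to0^+$ such that $u_n^\pm(s_n)$ have the same narrow limits as $\mu_n^\pm$. Then $a_n:=u_n(s_n)\to\mu$ narrowly, and we have just seen that $(|a_n|)$ has no initial layer. By Propositions~\ref{prop:limit} and~\ref{prop:semigroup}(d),
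\[
u_n(t)=S^{\eps_n}_{t/2-s_n}S^{\eps_n}_{t/2}a_n\to S^\eps_{t/2}u(t/2)=u(t)\quad\text{in }L^1 .
\]
Interpolation with Lemma~\ref{lem:smoothing} gives convergence in $L^p$.
\end{proof}

\subsection{The range $q\ge q_c$}
From now on $q>1$ and $d\ge1$. The flux will be estimated in terms of the marginal of the solution.

\begin{lemma}\label{lem:flux}
Let $0\le a\in X$, $M=\|a\|_1$ and $H(t)=\Gamma_t*\mg a1$. For all $R,\tau>0$ and $0<r\le1$,
\[
\int_0^\tau\!\!\int_{|z|<R}(S_sa)^q\le C_R(rM+E),\qquad E:=r^{-2}\tau M+r^{-q}\int_0^\tau\|H(s)\|_q^q\dd s .
\]
\end{lemma}

\begin{proof}
Let $F(t,z)=\int PS_ta(y,z)\dd y$ be the mass to the left of $z$. We claim that
\begin{equation}\label{eq:barrier}
F(\tau,z_0+r)\ge F(0,z_0)-CE\quad\text{for all }z_0\in\rr .
\end{equation}
Cutting off and mollifying $a$ does not increase $E$, so we may assume that $a\in C_{\rm c}^\infty$. Let $\phi\in\mathcal Z$ increase from $0$ to $1$ on $[z_0,z_0+r]$ and be constant on either side, with $\phi'\le2/r$ and $|\phi''|\le C/r^2$. Put $G(t)=\Gamma_t*Pa(\cdot,z_0)$, so that $0\le G\le H$, and let $W(t,y)$ solve
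\[
\partial_tW-\Delta_yW=2\|\phi''\|_\infty H+f_\kappa(2H/r),\qquad W(0)=0 .
\]
Then $\underline V=G\phi-W$ satisfies $\underline V(0)\le Pa$ and
\[
\partial_t\underline V+\ml_\kappa\underline V+f_\kappa(\partial_z\underline V)=-(\eps+\kappa)G\phi''+f_\kappa(G\phi')-(\partial_tW-\Delta_yW)\le0 .
\]
Hence $Pu_\kappa\ge\underline V$. We evaluate at $t=\tau$, $z=z_0+r$, integrate in $y$, and let $\kappa\to0$. This gives~\eqref{eq:barrier}.

Now take a nonincreasing $\zeta\in\mathcal Z$ that vanishes for large $z$ and has $\zeta'\le-1$ on $[-R,R]$. Then $\int\zeta S_ta=\int|\zeta'(z)|F(t,z)\dd z$. By~\eqref{eq:balance} and~\eqref{eq:barrier},
\[
\int_0^\tau\!\!\int(S_sa)^q|\zeta'|\le\int|\zeta'(z)|\big(F(0,z)-F(0,z-r)+CE\big)\dd z+\tau M\|\zeta''\|_\infty .
\]
The result follows, since $\int(F(0,z)-F(0,z-r))\dd z=rM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence} for $q\ge q_c$]
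(i) \emph{Existence under an integral condition.} Suppose first that
\begin{equation}\label{eq:energy}
\int_0^1\|\Gamma_t*m\|_q^q\dd t<\infty .
\end{equation}
Let $a_n$ be mollifications of $\mu$. Then $\mg{|a_n|}1$ is bounded by a mollification of $m$, so $\|\Gamma_t*\mg{|a_n|}1\|_q\le\|\Gamma_t*m\|_q$. Letting $\tau\to0$ and then $r\to0$ in Lemma~\ref{lem:flux}, we see that $(|a_n|)$ has no initial layer. Proposition~\ref{prop:limit} gives a solution.

\smallskip\noindent(ii) \emph{Sufficiency of~\eqref{eq:wolff}.} We use an elementary case of Wolff's inequality. With $r=\sqrt t$, we have $\Gamma_t\le Cr^{-d}\,\Gamma_{2t}*\mathbf 1_{B'_{r/2}(0)}$. Hence, for any finite measure $\sigma\ge0$ on $\rr^d$, Young's inequality and Fubini's theorem give
\[
\|\Gamma_t*\sigma\|_q^q\le Cr^{-dq}\int\sigma(B'_{r/2}(y))^q\dd y\le C\int\big(r^{-d}\sigma(B'_r(y))\big)^{q-1}\dd\sigma(y).
\]
Thus $\int_0^1\|\Gamma_t*\sigma\|_q^q\dd t\le C\int\mathcal W_\sigma\dd\sigma$. Let $\mu_k$ be the restriction of $\mu$ to $\{\mathcal W_m\le k\}\times\rr$. The projection of $|\mu_k|$ then satisfies~\eqref{eq:energy}, so there is a solution $u_k$ with datum $\mu_k$. By~\eqref{eq:wolff}, $\|\mu_k-\mu\|\to0$. By~\eqref{eq:contraction}, $u_k(t)$ converges in $L^1$, uniformly in $t>0$. The limit is an orbit, by Lemma~\ref{lem:smoothing} and contraction, and it has datum $\mu$.

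\smallskip\noindent(iii) \emph{Necessity: a lower bound.} Suppose that there is a solution with datum $\mu\ne0$. Section~\ref{sec:signs} provides nonnegative solutions $h_\pm$ with data $\mu^\pm$. Fix $\zeta\in C_{\rm c}^\infty(\rr)$ with $0\le\zeta\le1$, and put
\[
w(t)=\mg{h_+(t)+h_-(t)}\zeta,\qquad g=\sum_\pm\big(\eps\mg{h_\pm}{\zeta''}+\mg{h_\pm^q}{\zeta'}\big).
\]
By~\eqref{eq:strip} and H\"older's inequality,
\begin{equation}\label{eq:wg}
w\in L^q((0,1)\times\rr^d),\qquad\gamma:=\int_0^1|g(s)|\dd s\in L^1(\rr^d).
\end{equation}
As $t\to0^+$, $w(t)$ converges narrowly to the projection of $\zeta|\mu|$, which we write as $\xi m$ with $0\le\xi\le1$. We apply~\eqref{eq:duhamel} to $h_\pm$ between the times $s$ and $t<1$, convolve with $\Gamma_t$, and let $s\to0$. Since $\Gamma_{t'}\le2^{d/2}\Gamma_{2t}$ for $t\le t'\le2t$, we obtain, everywhere in $\rr^d$,
\begin{equation}\label{eq:lower}
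\Gamma_t*w(t)\ge\Gamma_{2t}*(\xi m)-2^{d/2}\,\Gamma_{2t}*\gamma .
\end{equation}

Let $\sigma\ge0$ be a finite measure on $\rr^d$. By Besicovitch's differentiation theorem, for $m$-a.e.\ $y$ the ratio $\sigma(B'_r(y))/m(B'_r(y))$ tends, as $r\to0$, to the density of the part of $\sigma$ that is absolutely continuous with respect to $m$. The ratio $\Gamma_t*\sigma(y)/\Gamma_t*m(y)$ has the same limit as $t\to0$. Indeed, $\Gamma_t$ is a superposition of indicator functions of centred balls, the contribution of the radii larger than any fixed $r_0$ tends to $0$, and $\liminf_{t\to0}\Gamma_t*m(y)>0$ by~\eqref{eq:lowerdensity}.

Let $m_{\rm s}$ be the part of $m$ that is singular with respect to Lebesgue measure. For $\sigma=\gamma\dd y$, the above limit vanishes $m_{\rm s}$-a.e. Hence~\eqref{eq:lower} gives
\[
\liminf_{t\to0^+}\frac{\Gamma_t*w(t)}{\Gamma_{2t}*m}\ge\xi\qquad m_{\rm s}\text{-a.e.}
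\]
Up to an $m_{\rm s}$-null set, $\{\xi>0\}$ is therefore covered by the closed sets
\[
A_k=\{y:\ \Gamma_{2t}*m(y)\le k\,(\Gamma_t*w(t))(y)\ \text{ for all }0<t<1/k\},\qquad k\in\mathbb N .
\]

\smallskip\noindent(iv) \emph{Necessity: conclusion.} Divide $\rr^d$ into cubes $I$ of side $\sqrt t$. On each of them, $\Gamma_{2t}*m\ge ct^{-d/2}m(I)$. So the measure $(\Gamma_{2t}*m)^{-1}m$ gives mass at most $Ct^{d/2}$ to each cube, and its convolution with $\Gamma_t$ is bounded by a constant $C(d)$. By Jensen's inequality, for $t<1/k$,
\[
\int_{A_k}(\Gamma_{2t}*m)^{q-1}\dd m\le k^q\int\frac{\Gamma_t*(w(t)^q)}{\Gamma_{2t}*m}\dd m\le Ck^q\|w(t)\|_q^q .
\]
We integrate over $t\in(0,1/k)$ and use~\eqref{eq:wg}. Since $\Gamma_{2t}*m(y)\ge cr^{-d}m(B'_r(y))$ for $r=\sqrt t$, we find that $\mathcal W_m<\infty$ $m$-a.e.\ on $A_k$.

Let $Z=\{\mathcal W_m=\infty\}$. This set has Lebesgue measure zero, because $m(B'_r(y))=O(r^d)$ for a.e.\ $y$. Hence $m=m_{\rm s}$ on $Z$, and
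\[
\int_{Z\times\rr}\zeta\dd|\mu|=\int_Z\xi\dd m_{\rm s}\le\sum_km(Z\cap A_k)=0 .
\]
Letting $\zeta\uparrow1$, we conclude that $m(Z)=0$.
\end{proof}

\section{Application to large-time behaviour}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(i) \emph{Convergence.} The function
\[
u^\lambda(t,y,z):=\lambda^\alpha u(\lambda t,\lambda^{1/2}y,\lambda^\beta z)
\]
is the entropy solution of~\eqref{eq:main} with $\eps$ replaced by $\eps\lambda^{1-2\beta}$. Its datum is the image of $\mu$ under $(y,z)\mapsto(\lambda^{-1/2}y,\lambda^{-\beta}z)$. In particular, uniqueness shows that
\begin{equation}\label{eq:selfsimilar}
U_M(t,y,z)=t^{-\alpha}\Phi(t^{-1/2}y,t^{-\beta}z),\qquad\Phi:=U_M(1).
\end{equation}
Since $\beta>0$, the rescaled data converge narrowly to $M\delta_0$ as $\lambda\to\infty$. Moreover $\eps\lambda^{1-2\beta}\to0$, because either $\eps=0$ or $q<1+1/N$, and the latter means $\beta>1/2$. Theorem~\ref{thm:stability} gives
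\[
\lambda^{\alpha(1-\frac1p)}\|u(\lambda)-U_M(\lambda)\|_p=\|u^\lambda(1)-\Phi\|_p\to0 .
\]

\smallskip\noindent(ii) \emph{The endpoint $p=\infty$.} If $\eps>0$, Duhamel's formula for $\partial_t+\ml$ on $[t/2,t]$ shows that $u(t)$ is uniformly continuous. If~\eqref{eq:large} held for $p=\infty$, then $\Phi$ would be bounded and uniformly continuous too. Let us show that this is impossible. By symmetry we take $M>0$, so that $\Phi\ge0$.

We use~\eqref{eq:balance} for $U_M$, with $\eps=0$. Taking $\zeta$ nonincreasing and equal to $0$ on $[0,\infty)$, we see that $\int U_M(t)\zeta\le M\zeta(0)=0$. Hence $\Phi=0$ for $z\le0$. Next we insert~\eqref{eq:selfsimilar} and differentiate at $t=1$. This gives $\int(\Phi^q-\beta z\Phi)\zeta'=0$ for all monotone $\zeta\in\mathcal Z$, that is,
\[
\int_{\rr^d}\Phi(y,z)^q\dd y=\beta z\int_{\rr^d}\Phi(y,z)\dd y\quad\text{for a.e. }z .
\]
The function $\Lambda(z)=\sup_y\Phi(y,z)$ is bounded and continuous, and $\{\Lambda>0\}$ is a nonempty open subset of $(0,\infty)$. On this set, $\Phi^q\ge\Lambda^{q-1}\Phi$ if $q<1$, and $\Phi^q\le\Lambda^{q-1}\Phi$ if $q>1$. In both cases the last identity yields
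\[
\Lambda(z)\ge(\beta z)^{1/(q-1)}\quad\text{whenever }\Lambda(z)>0 .
\]
So $\{\Lambda>0\}$ is also closed in $(0,\infty)$, and the inequality holds for all $z>0$. This contradicts the boundedness of $\Lambda$.
\end{proof}

\end{document}
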